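\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{axiom}{Axiom}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Few operators on $C_0(L\times L)$ via symmetry]
{Few operators on $C_0(L\times L)$:\\ a short proof via symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Ostaszewski's $\clubsuit$-principle, Candido constructed a non-metrizable
scattered locally compact space $L$ and classified all operators on
$C_0(L\times L)$. We give a short, self-contained proof of this theorem. A single
$\varDelta$-system argument shows that the kernel of any operator is unchanged
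when the points outside a suitable countable set are permuted. The classification
can then be read off from the kernel.
\end{abstract}

\maketitle

\section{Introduction}

How few operators an infinite-dimensional Banach space can have is a classical
question; see \cite{Shelah}, \cite{GM}, \cite{AH}, and, for spaces of continuous
functions, \cite{Kos04}. Among the spaces $C(K)$ with $K$ compact and scattered,
there are non-separable examples on which every operator differs from a multiple
of the identity by an operator with separable range \cite{Kos05}, \cite{KZ},
\cite{KL}. Candido studied the corresponding problem for products, first for
$C_0(\alpha\times L)$ with $\alpha$ a countable ordinal \cite{CanOrd} and then
for $C_0(L\times L)$ \cite{Can}. A bilinear counterpart appears in \cite{CanBil}.

Several operators exist on $C_0(L\times L)$ whatever the locally compact Hausdorff
space $L$ is. There are the identity $I$ and the transposition $Jf(x,y)=f(y,x)$.
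Functions $g,h\in C_0(L)$ give the \emph{diagonal multiplications}
\[
M_gf(x,y)=g(y)f(x,x),\qquad N_hf(x,y)=h(x)f(y,y),
\]
and operators $R_1,\dots,R_4$ on $C_0(L)$ give the \emph{matrix operator}
\[
\begin{pmatrix}R_1&R_3\\R_2&R_4\end{pmatrix}
=R_1\otimes I+J\circ(R_2\otimes I)+J\circ(I\otimes R_3)+I\otimes R_4 .
\]
Here $R\otimes I$ applies $R$ in the first variable and $I\otimes R$ applies it in
the second. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Candido {\cite[Theorem 1.1]{Can}}]\label{main}
Assume $\clubsuit$. There is a non-metrizable scattered locally compact Hausdorff
space $L$ of height $\omega$ such that every operator $T$ on $C_0(L\times L)$ can
be written in exactly one way as
\begin{equation}\label{eq:main}
T=pI+qJ+M_g+N_h+\begin{pmatrix}R_1&R_3\\R_2&R_4\end{pmatrix}+S,
\end{equation}
where $p,q\in\mathbb R$, $g,h\in C_0(L)$, and the operators $R_1,\dots,R_4$ on
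$C_0(L)$ and $S$ on $C_0(L\times L)$ have separable range.
\end{theorem}

The proof in \cite{Can}, which is the only earlier one we know, studies the numbers
$k(x;y)=T^*(\delta_x)(\{y\})$ according to the way in which the coordinates of $x$
and $y$ overlap. It uses three separate accumulation arguments and a selection
lemma \cite[Theorems 4.3, 4.5, 4.7 and Lemma 4.4]{Can}. The operator is then reduced
in three stages, with the help of two closing-off arguments
\cite[Lemmas 5.3 and 5.9]{Can}. We replace this analysis by one statement:
\begin{quote}
\emph{There is a countable set $C\subseteq L$ such that $k$ is invariant under
permutations of $L\setminus C$.}
\end{quote}
The permutations need not be continuous. The advantage of this formulation is that
a failure of invariance is witnessed by two enumerations of the \emph{same} finite
set. There are thus no measures to separate from one another and no overlap
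patterns to distinguish. Once invariance is known, all the terms of
\eqref{eq:main} are given by explicit formulas, and $C$ never has to be enlarged.

The underlying tools come from earlier work. Our space is a pared-down version of
the constructions from $\clubsuit$ in \cite[Example 2.17]{DJP}, \cite{KZ},
\cite{CK} and \cite[Theorem 3.6]{Can}. The device of approximating atomic measures
on finite sets and contradicting continuity at a common accumulation point is taken
from \cite[Theorem 4.5]{Can}; see also \cite{KZ} and \cite{CanOrd}. Testing an
operator at an isolated point, as we do to define the $R_i$, is also done in
\cite{CanOrd} and \cite{Can}. No result of these papers is assumed.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:space} constructs
$L$. The invariance statement is proved in Section~\ref{sec:sym}, and
Theorem~\ref{main} is deduced from it in Section~\ref{sec:op}.

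\section{Basic notation}\label{sec:prelim}

Banach spaces are real, and operators are bounded and linear. We write $\chi_V$ for
the indicator function of $V$, and $(\varphi\otimes\psi)(x,y)=\varphi(x)\psi(y)$.
The Cantor--Bendixson derivatives of a space $X$ are denoted by $X^{(r)}$. They are
closed, and $U^{(r)}=U\cap X^{(r)}$ for every open $U\subseteq X$. The space $X$ is
scattered of height $\omega$ when $X^{(r)}\ne\emptyset$ for all $r<\omega$ and
$X^{(\omega)}=\bigcap_{r<\omega}X^{(r)}$ is empty.

The set of coordinates of a tuple $z$ is denoted by $\supp(z)$, and $z$ is
\emph{injective} if its coordinates are distinct. A \emph{disjoint family} in $L^d$
is a set of injective $d$-tuples with pairwise disjoint supports. We use the
$\varDelta$-system lemma \cite[Chapter II]{Kunen} in the following form: any family
$(F_\xi)$ of finite sets with uncountably many indices has a subfamily, still with
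uncountably many indices, in which all the intersections $F_\xi\cap F_\eta$,
$\xi\neq\eta$, are equal.

Suppose that $L$ is a locally compact Hausdorff space such that
\begin{itemize}
\item[(P1)] every countable subset of $L$ lies in a countable clopen set.
\end{itemize}
We record some routine consequences; compare \cite[Section 3]{CanOrd}. A countable
locally compact Hausdorff space has a countable base of compact open sets, so each
point of $L^n$ has a countable base of compact open neighborhoods. Compact subsets
of $L^n$ are countable, so each function in $C_0(L^n)$ vanishes off a countable
set. It follows that an operator into $C_0(L^n)$ has separable range if and only if
there is a countable clopen $C\subseteq L$ such that all functions in its range
vanish off $C^n$.

By inner regularity, every finite Radon measure on $L^m$ is carried by a countable
set. By the Riesz representation theorem, each operator
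$T:C_0(L^m)\to C_0(L^n)$ therefore has a unique \emph{kernel}
$k:L^n\times L^m\to\mathbb R$ with
\[
\sum_{y\in L^m}|k(x;y)|<\infty,\qquad Tf(x)=\sum_{y\in L^m}k(x;y)f(y)
\qquad(x\in L^n).
\]
Each \emph{row} $k(x;\cdot)$ vanishes off a countable set. So does each
\emph{column} $k(\cdot\,;y)$, being the pointwise limit of the sequence
$T\chi_{V_i}\in C_0(L^n)$, where the $V_i$ are compact open sets decreasing to
$\{y\}$.

\section{The space $L$ and Ostaszewski's principle}\label{sec:space}

We use the principle of \cite{Osta} in its usual form.

\begin{axiom}[$\clubsuit$]
To each countable limit ordinal $\alpha$ one can assign a strictly increasing
sequence $(\alpha_n)_{n<\omega}$ with supremum $\alpha$, in such a way that every
uncountable subset of $\omega_1$ contains $\{\alpha_n:n<\omega\}$ for some $\alpha$.
\end{axiom}

\begin{theorem}[$\clubsuit$]\label{thm:space}
There is a non-metrizable scattered locally compact Hausdorff space $L$, of height
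$\omega$ and cardinality $\omega_1$, which satisfies \textup{(P1)} and
\begin{itemize}
\item[\textup{(P2)}] for every $d\ge1$, any two uncountable disjoint families in
$L^d$ have a common accumulation point which is an injective tuple.
\end{itemize}
\end{theorem}

\begin{proof}
Put $L=\omega_1\times\omega$ and $L_\alpha=[0,\alpha]\times\omega$. List as
$(u_\eta,v_\eta)$, $\eta<\omega_1$, all pairs of injective tuples from $L$ of equal
positive length, with each pair appearing uncountably often. For a limit ordinal
$\alpha$ and $n\geq1$, let $z^\alpha_n=u_{\alpha_n}$ if $n$ is even and
$z^\alpha_n=v_{\alpha_n}$ if $n$ is odd.

We recursively give each $L_\alpha$ a locally compact Hausdorff topology such that
$L_\alpha^{(\omega)}=\emptyset$ and each $L_\beta$, $\beta<\alpha$, is a clopen
subspace. At stage $\alpha$, give $Y=\bigcup_{\beta<\alpha}L_\beta$ the topology
generated by the earlier ones. It will be an open subspace of $L_\alpha$. Call
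$\alpha$ \emph{active} if it is a limit ordinal and there are $d,r<\omega$ such
that, for every $n\ge1$, $z^\alpha_n$ is a $d$-tuple of points of the open set
\[
G_n=L_{\alpha_n}\setminus\bigl(L_{\alpha_{n-1}}\cup Y^{(r)}\bigr).
\]
In that case choose pairwise disjoint compact open neighborhoods
$W_{n,1},\dots,W_{n,d}\subseteq G_n$ of the respective coordinates of $z_n^\alpha$,
and give $(\alpha,j)$, $1\le j\le d$, the basic neighborhoods
\[
V_{N,j}=\{(\alpha,j)\}\cup\bigcup_{n\ge N}W_{n,j}\qquad(N\ge1).
\]
The remaining points of $\{\alpha\}\times\omega$ (all of them, if $\alpha$ is not
active) are isolated. The sets $V_{N,j}$ are compact, are disjoint for distinct
$j$, and miss $L_{\alpha_{N-1}}$. Hence $L_\alpha$ is locally compact and
Hausdorff, and every $L_\beta$ remains clopen. Since $V_{1,j}$ misses $Y^{(r)}$, we
have $(\alpha,j)\notin L_\alpha^{(r+1)}$, so $L_\alpha^{(\omega)}=\emptyset$. This
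completes the recursion. With the topology generated by those of the $L_\alpha$,
the space $L$ is locally compact and Hausdorff, $L^{(\omega)}=\emptyset$, and the
clopen sets $L_\alpha$ witness (P1).

To prove (P2), let $\mathcal A,\mathcal B$ be uncountable disjoint families in
$L^d$. After shrinking them, we may fix $r<\omega$ such that none of their members
has a coordinate in $L^{(r)}$. For each $\gamma<\omega_1$, some pair in
$\mathcal A\times\mathcal B$ has all its coordinates outside $L_\gamma$, and this
pair has an index $\eta>\gamma$ so large that these coordinates lie in $L_\eta$.
By recursion we obtain an uncountable $X\subseteq\omega_1$ such that
\[
(u_\eta,v_\eta)\in\mathcal A\times\mathcal B\quad\text{and}\quad
u_\eta,v_\eta\in(L_\eta\setminus L_\xi)^d
\qquad\text{for all }\xi<\eta\text{ in }X.
\]
Take $\alpha$ with $\{\alpha_n:n<\omega\}\subseteq X$. At stage $\alpha$ we have
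$Y^{(r)}=Y\cap L^{(r)}$, so $\alpha$ is active. The distinct tuples $z_n^\alpha$
therefore converge to $((\alpha,1),\dots,(\alpha,d))$. They alternate between
$\mathcal A$ and $\mathcal B$, which proves (P2).

In particular, every uncountable subset of $L$ has an accumulation point. A metric
space with this property is separable, whereas $L$ is not separable by (P1). Thus
$L$ is not metrizable. Finally, if $L^{(r)}$ is uncountable, then for each $\alpha$
the set $L^{(r)}\setminus L_\alpha$ has an accumulation point, which belongs to
$L^{(r+1)}\setminus L_\alpha$. By induction all the sets $L^{(r)}$, $r<\omega$, are
uncountable, so $L$ has height $\omega$.
\end{proof}

\section{An auxiliary result on kernels}\label{sec:sym}

From now on $L$ is the space of Theorem~\ref{thm:space}, with its increasing cover
by the countable clopen sets $L_\xi$, $\xi<\omega_1$. Permutations of $L$ act on
tuples coordinatewise.

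\begin{definition}
Let $C\subseteq L$. A \emph{$C$-permutation} is a permutation of $L$ which moves
only finitely many points, none of them in $C$. A kernel $k$ is
\emph{$C$-symmetric} if $k(\pi x;\pi y)=k(x;y)$ for all $x,y$ and every
$C$-permutation $\pi$.
\end{definition}

We need only the case $m=n=2$ of the next theorem, but the exponents make no
difference to its proof.

\begin{theorem}\label{thm:sym}
The kernel $k$ of any operator $T:C_0(L^m)\to C_0(L^n)$ is $C$-symmetric for some
countable clopen set $C\subseteq L$.
\end{theorem}

\begin{proof}
Suppose not. For each $\xi<\omega_1$ choose $x_\xi\in L^n$, $y_\xi\in L^m$ and an
$L_\xi$-permutation $\pi_\xi$ with
$k(x_\xi;y_\xi)\ne k(\pi_\xi x_\xi;\pi_\xi y_\xi)$. Replacing $T$ by $-T$ if
necessary, we find rationals $c$ and $\varepsilon>0$ and an uncountable
$\varGamma\subseteq\omega_1$ such that
\begin{equation}\label{eq:gap}
k(x_\xi;y_\xi)<c-2\varepsilon,\qquad
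k(\pi_\xi x_\xi;\pi_\xi y_\xi)>c+2\varepsilon\qquad(\xi\in\varGamma).
\end{equation}
For $\xi\in\varGamma$ choose a finite set $F_\xi\subseteq L$ which contains
$\supp(x_\xi)\cup\supp(y_\xi)$ and all points moved by $\pi_\xi$, and is so large
that
\begin{equation}\label{eq:tail}
\sum_{y\notin F_\xi^m}|k(x;y)|<\varepsilon
\qquad\text{for }x\in\{x_\xi,\pi_\xi x_\xi\}.
\end{equation}

By the $\varDelta$-system lemma we may shrink $\varGamma$ so that the $F_\xi$ have
a common size $d$ and any two of them meet in the same set $\varDelta$. Fix $\beta$
with $\varDelta\subseteq L_\beta$. After discarding countably many indices, we have
$\xi\ge\beta$ and $F_\xi\cap L_\beta=\varDelta$ for all $\xi\in\varGamma$. Thus
$\pi_\xi$ fixes $\varDelta$ pointwise and permutes $F_\xi\setminus\varDelta$. The
latter set is nonempty, as $\pi_\xi$ is not the identity.

Let $z_\xi\in L^d$ be an enumeration of $F_\xi$ which begins with a fixed
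enumeration of $\varDelta$. Then $\pi_\xi z_\xi$ is another such enumeration.
Shrinking $\varGamma$ once more, we may assume that the coordinates of $x_\xi$ and
$y_\xi$ occupy positions in $z_\xi$ that do not depend on $\xi$. In other words,
$x_\xi=\sigma(z_\xi)$ and $y_\xi=\tau(z_\xi)$ for fixed maps
\[
\sigma(z)=(z(i_1),\dots,z(i_n)),\qquad \tau(z)=(z(j_1),\dots,z(j_m))
\qquad(z\in L^d),
\]
where indices may repeat. Then also $\pi_\xi x_\xi=\sigma(\pi_\xi z_\xi)$ and
$\pi_\xi y_\xi=\tau(\pi_\xi z_\xi)$.

Deleting the initial part $\varDelta$ turns $\{z_\xi:\xi\in\varGamma\}$ and
$\{\pi_\xi z_\xi:\xi\in\varGamma\}$ into uncountable disjoint families. By (P2)
these have a common injective accumulation point, and it has no coordinate in the
open set $L_\beta$. Restoring $\varDelta$, we obtain an injective tuple
\[
t\in\overline{\{z_\xi:\xi\in\varGamma\}}\cap
\overline{\{\pi_\xi z_\xi:\xi\in\varGamma\}}.
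\]
Choose pairwise disjoint compact open sets $U_j\ni t(j)$, $1\le j\le d$, and put
\[
U=U_1\times\dots\times U_d,\qquad V=U_{j_1}\times\dots\times U_{j_m},\qquad
\varPhi=(T\chi_V)\circ\sigma .
\]
If $z\in U$ enumerates $F_\xi$, then $U_j\cap F_\xi=\{z(j)\}$ for every $j$, and so
$V\cap F_\xi^m=\{\tau(z)\}$. Hence \eqref{eq:tail} gives
\[
|\varPhi(z)-k(\sigma(z);\tau(z))|<\varepsilon
\qquad\text{for }z\in U\cap\{z_\xi,\pi_\xi z_\xi\}.
\]
By \eqref{eq:gap}, $\varPhi(z_\xi)<c-\varepsilon$ whenever $z_\xi\in U$, and
$\varPhi(\pi_\xi z_\xi)>c+\varepsilon$ whenever $\pi_\xi z_\xi\in U$. Since
$\varPhi$ is continuous and $U$ is a neighborhood of $t$, we get
$c+\varepsilon\le\varPhi(t)\le c-\varepsilon$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:supp}
Let $C$ be any countable set for which the kernel $k$ of an operator is
$C$-symmetric. If $k(x;y)\ne0$, then $\supp(x)\setminus C=\supp(y)\setminus C$.
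\end{corollary}

\begin{proof}
Suppose that $w\notin C$ is a coordinate of exactly one of $x$ and $y$. Transposing
$w$ with each of the points outside $C\cup\supp(x)\cup\supp(y)$ produces
uncountably many nonzero entries in a single row or a single column of $k$. We saw
in Section~\ref{sec:prelim} that this is impossible.
\end{proof}

\section{Operators on $C_0(L\times L)$}\label{sec:op}

In this section $x$ and $y$ denote points of $L$. Given $g,h,R_1,\dots,R_4$, write
$E=M_g+N_h+\left(\begin{smallmatrix}R_1&R_3\\R_2&R_4\end{smallmatrix}\right)$.
Explicitly,
\begin{equation}\label{eq:E}
\begin{aligned}
Ef(x,y)={}&g(y)f(x,x)+R_2(f(\cdot,x))(y)+R_4(f(x,\cdot))(y)\\
{}+{}&h(x)f(y,y)+R_1(f(\cdot,y))(x)+R_3(f(y,\cdot))(x).
\end{aligned}
\end{equation}
If $g$, $h$ and all functions in the ranges of the $R_i$ vanish off a set $C$, then
the first line of \eqref{eq:E} is zero for $y\notin C$ and the second is zero for
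$x\notin C$.

\begin{proof}[Proof of Theorem~\ref{main}]
The topological assertions are contained in Theorem~\ref{thm:space}. Let $T$ be an
operator on $C_0(L\times L)$. Take $C$ from Theorem~\ref{thm:sym} and put
$D=L\setminus C$, an uncountable clopen set.

\smallskip
\emph{The square $D\times D$.}
For distinct $x,y\in D$, Corollary~\ref{cor:supp} shows that
\[
Tf(x,y)=pf(x,y)+qf(y,x)\qquad(f\in C_0(L\times L))
\]
for some scalars $p,q$. By symmetry these do not depend on $x,y$. Let $Q=T-pI-qJ$
and let $k$ be the kernel of $Q$. It is $C$-symmetric, because the kernels of $T$,
$I$ and $J$ are.

Every function $Qf$ vanishes on $D\times D$ off the diagonal. By (P2) the space $D$
has a non-isolated point $w$, and continuity gives $Qf(w,w)=0$ for all $f$. So the
row $k(w,w;\cdot)$ is zero, and by symmetry so is $k(x,x;\cdot)$ for every
$x\in D$. Hence
\begin{equation}\label{eq:DD}
Qf=0\ \text{ on }D\times D\qquad(f\in C_0(L\times L)).
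\end{equation}

\smallskip
\emph{The strips $D\times C$ and $C\times D$.}
Since $L$ is scattered and $D$ is open, $D$ contains an isolated point $e$ of $L$.
Put $\chi=\chi_{\{e\}}$ and define, for $\varphi\in C_0(L)$,
\begin{align*}
g&=Q(\chi\otimes\chi)(e,\cdot), & h&=Q(\chi\otimes\chi)(\cdot,e),\\
R_2\varphi&=Q((\varphi\chi_C)\otimes\chi)(e,\cdot), &
R_1\varphi&=Q((\varphi\chi_C)\otimes\chi)(\cdot,e),\\
R_4\varphi&=Q(\chi\otimes(\varphi\chi_C))(e,\cdot), &
R_3\varphi&=Q(\chi\otimes(\varphi\chi_C))(\cdot,e).
\end{align*}
These six functions belong to $C_0(L)$ and vanish off $C$ by \eqref{eq:DD}. In
particular, the $R_i$ are operators with separable range. Let $x\in D$ and
$y\in C$. Using Corollary~\ref{cor:supp}, and then interchanging $x$ and $e$ in the
arguments of $k$, we obtain
\begin{align*}
Qf(x,y)&=k(e,y;e,e)f(x,x)
+\sum_{b\in C}\bigl[k(e,y;b,e)f(b,x)+k(e,y;e,b)f(x,b)\bigr]\\
&=g(y)f(x,x)+R_2(f(\cdot,x))(y)+R_4(f(x,\cdot))(y)=Ef(x,y).
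\end{align*}
In the same way, for $x\in C$ and $y\in D$,
\begin{align*}
Qf(x,y)&=k(x,e;e,e)f(y,y)
+\sum_{b\in C}\bigl[k(x,e;b,e)f(b,y)+k(x,e;e,b)f(y,b)\bigr]\\
&=h(x)f(y,y)+R_1(f(\cdot,y))(x)+R_3(f(y,\cdot))(x)=Ef(x,y).
\end{align*}
On $D\times D$ both $Qf$ and $Ef$ are zero. So all functions in the range of
$S=Q-E$ vanish off $C\times C$. Thus $S$ has separable range, and \eqref{eq:main}
holds.

\smallskip
\emph{Uniqueness.}
By linearity it suffices to consider a representation \eqref{eq:main} of $T=0$.
Choose a countable set $C$ such that $g$, $h$ and the functions in the ranges of
the $R_i$ vanish off $C$, and those in the range of $S$ vanish off $C\times C$.
Evaluation at a pair of distinct points $x,y\notin C$ gives
$p\delta_{(x,y)}+q\delta_{(y,x)}=0$, so $p=q=0$.

Let $k_i$ be the kernel of $R_i$, and fix $y\in C$. Since rows vanish off countable
sets, there is $x\notin C$ with $k_2(y;x)=k_4(y;x)=0$. By \eqref{eq:E}, evaluation
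at $(x,y)$ gives
\[
g(y)\delta_{(x,x)}+\sum_{b\ne x}k_2(y;b)\delta_{(b,x)}
+\sum_{b\ne x}k_4(y;b)\delta_{(x,b)}=0 .
\]
These point masses are distinct, so all the coefficients vanish. As $y\in C$ was
arbitrary, $g=0$ and $R_2=R_4=0$. The same argument with the second line of
\eqref{eq:E} gives $h=0$ and $R_1=R_3=0$. Therefore $S=0$ as well.
\end{proof}

\begin{remark}
The proof also applies to the original space of \cite[Theorem 3.6]{Can}, since only
the properties listed in Theorem~\ref{thm:space} were needed. That space admits a
continuous finite-to-one map onto $\omega_1$, which gives (P1) and an increasing
cover by countable clopen sets. For (P2), given uncountable disjoint families
$\mathcal A,\mathcal B$ in $L^d$, choose triples
$(u_\xi,v_\xi,w_\xi)\in\mathcal A\times\mathcal B\times L$, $\xi<\omega_1$, using no
point of $L$ twice. The collapsing property \cite[Definitions 3.4 and 3.5]{Can},
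applied to the partition $\{1,d+1\},\dots,\{d,2d\},\{2d+1\}$, says that these
triples accumulate at a point $(t,t,\infty)$ with $t\in L^d$ injective.
\end{remark}

\end{document}
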